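\documentclass[aps,prd,amssymb,eqsecnum,nofootinbib,onecolumn,a4paper]{revtex4-1}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\ext}{\mathop{\mathrm{ext}}}

\begin{document}

\title{Lorentz-invariant tail action and the highest mass-ratio terms of the two-body dynamics at seventh and higher post-Newtonian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conservative dynamics of two point masses is known through the sixth post-Newtonian (6PN) order. We determine a part of it at every higher order. The main step is a new form of the nonlocal-in-time tail action. Replacing the logarithm of the center-of-mass frequency by that of the graviton momentum normal to the orbital plane changes this action only by a local term, and makes it Lorentz invariant and polynomial in the masses to all orders in $v/c$. We adopt the usual definition of the conservative sector: a local Hamiltonian plus tails, with a mass-polynomial scattering angle. For every $n\ge7$ we then obtain in closed form the complete coefficient of $\nu^{n-3}$, the highest power of the symmetric mass ratio, in the $n$PN term of the effective one-body radial potential. At 7PN order it equals $-199.296\ldots$. The result needs no dynamical input beyond 4PN order, and does not depend on how the local part of the memory is defined.
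\end{abstract}

\maketitle

\section{Introduction}

Waveform models for compact binaries rest on the post-Newtonian (PN) description of the two-body motion, and each gain in detector sensitivity calls for more terms of this expansion. Damour, Jaranowski and Sch\"afer \cite{DJS14} completed the conservative dynamics at 4PN order. They showed that the tail effect of Ref.~\cite{BD88} adds a nonlocal-in-time term to the action. Bini, Damour and Geralico \cite{BDG19,BDG5,BDG6,BDG6nl} combined this structure with self-force data and with the polynomial mass dependence of the scattering angle \cite{VSB,D20}, and fixed the 5PN and 6PN dynamics up to six numbers. Direct calculations have since completed the 5PN \cite{BMMS,PR} and 6PN \cite{Bru,sixPN,Fang,Liu} orders.

Beyond 6PN order our knowledge is partial. It includes the terms linear in the symmetric mass ratio $\nu$ \cite{KOW}, logarithmic terms \cite{BFLS}, tail-of-tail terms \cite{Pratten}, and the gauge-dependent static potential \cite{static7,Liu}. The very highest power of $\nu$ in the binding energy follows from low post-Minkowskian orders \cite{Foffa,KP}, but it is not affected by tails. To our knowledge, no coefficient that is nonlinear in $\nu$ and receives a tail contribution has been fully determined at an integer order above 6PN.

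One obstacle lies in the nonlocal action itself. It is written in the center-of-mass frame, and the split into local and nonlocal parts destroys the polynomial mass dependence of each. References \cite{BDG5,BDG6nl} repair this order by order with a ``flexibility factor'' in the cutoff. Post-Minkowskian calculations instead subtract a nonlocal part with a nonpolynomial mass dependence \cite{DKLP4,BD24,DKLP5}. We show here that the obstacle can be removed at all orders at once.

We use this to compute terms of the effective one-body (EOB) radial potential \cite{BuD,DJS00}. Its part of integer PN order is
\be
\label{A}
A(u)=1-2u+\sum_{n\ge2}\sum_{d\ge1}a_{n+1,d}\,\nu^d u^{n+1},
\ee
where the coefficients may contain $\ln u$. Under the two assumptions stated in Sec.~II, we find for every $n\ge7$ that $a_{n+1,d}=0$ when $d>n-3$, and we give $a_{n+1,n-3}$ in closed form in Eqs.~\eqref{ci} and \eqref{main}. The first new coefficient is
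\be
\label{a84}
a_{8,4}=-\frac{65348}{231}+\frac{41}{4}\pi^2+\frac{76487552}{10395}\ln2-\frac{494991}{220}\ln3-\frac{1953125}{1188}\ln5 .
\ee

Our notation is as follows. We set $G=c=1$, $M=m_1+m_2$ and $\nu=m_1m_2/M^2$, and from Sec.~IV on also $M=1$. The center-of-mass energy and angular momentum are $E=Mh$ and $J=m_1m_2\,j$. The effective energy $\gamma$ is defined by $h^2=1+2\nu(\gamma-1)$. We abbreviate
\be
\ell=hj,\qquad \epsilon=\frac1{j^2},\qquad s=\nu\epsilon,\qquad O_n=1+\frac13+\dots+\frac1{2n+1}.
\ee
The signature is $(-+++)$, $\gE$ is Euler's constant, and ``ext'' denotes a stationary value. All PN expansions are formal series.

\section{Reduced action and its ordering in the mass ratio}

We work in the framework of Refs.~\cite{DJS14,BDG5,BDG6}, which consists of two assumptions.

(H1) Up to terms of third or higher order in the far-zone coupling (tails of tails and beyond), the dynamics derives from $H=H_{\rm loc}+H_{\rm tail}$. In the usual reduced variables, each PN order of $H_{\rm loc}$ is a polynomial in $p^2$, $p_r^2$, $1/r$, $\ln r$ and $\nu$. The nonlocal part is
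\be
\label{tail}
H_{\rm tail}(t)=-E\;\Pf_{2r_0}\int_{-\infty}^{\infty}\frac{\md\tau}{|\tau|}\,\mathcal F^{\rm split}(t,t+\tau).
\ee
Here $\mathcal F^{\rm split}=\frac15I^{(3)}_{ij}(t)I^{(3)}_{ij}(t')+\dots$ is the time-split energy flux, including all multipoles, and $r_0$ is an arbitrary constant length.

(H2) The conservative scattering angle $\chi/2=\sum_n\chi_n/j^n$ is mass polynomial \cite{D20}. This means that, at fixed $\gamma$, $h^{n-1}\chi_n$ is a polynomial in $\nu$ of degree at most $(n-1)/2$.

Assumption (H1) assigns all other second-order far-zone effects to $H_{\rm loc}$. The angular-momentum tails are indeed local \cite{AMFS}. For the memory and for squared radiation reaction, this assignment involves a convention for separating conservative from dissipative effects, and more than one is in use \cite{PR,Driesse,Bru}. The local 5PN and 6PN EOB coefficients are defined by such conventions. At higher orders we take (H1) and (H2) as the definition of the conservative dynamics. We shall not need to choose a convention.

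Let us say that a term of order $n$PN proportional to $\nu^d$ has \emph{rank} $k=n-d$. Sorting terms by rank amounts to expanding in a parameter $\lambda$, with
\be
v^2\sim M/r\sim\lambda,\qquad \nu\sim1/\lambda,\qquad h=O(1).
\ee
Each PN coefficient is a polynomial in $\nu$, so we may realize this limit with masses of opposite signs, $|m_a|\sim m$ and $M\sim\lambda^{1/2}m$. Such a pair accelerates as a whole \cite{Bondi}. Both bodies move together, at a speed of order one, over distances of order $1/\Omega\sim r\lambda^{-1/2}$, where $\Omega$ is the orbital frequency. In the comoving frame the field is nevertheless weak and the motion slow. The quantities $M/m$, $m/r$, $v$, $\Omega r$, and $r$ times the common acceleration are all of order $\lambda^{1/2}$.

Consider the effective stress tensor $T^{\mu\nu}$ that the near zone presents to long-wavelength gravitons \cite{GR}. In harmonic gauge it is a Lorentz-covariant sum of local terms along the midpoint worldline. In the comoving frame each term is a homogeneous polynomial of degree $n+1$ in the masses, times $r^{-n}$, times nonnegative powers of $v$, $r\,\md/\md\tau$ and $r\partial_\mu$, where $\tau$ is the proper time. Each of the last three factors counts as $\lambda^{1/2}$. The term of order $m$ cancels in $m_1+m_2$. Only two kinds of terms are then of order $m\lambda^{1/2}\sim M$:

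(i) the stress tensors of the two particles, expanded to first order in their separation and relative velocity;

(ii) the Newtonian binding energy $-m_1m_2/r$ and the virial stress $-(m_1m_2/r)\,n^in^j$, with $\mathbf n=\mathbf r/r$.

All other terms are $O(m\lambda)$.

The far zone therefore sees a source of strength $M$ whose size and time scale are $1/\Omega$. A far-zone diagram of order $l$ in Newton's constant contributes $M(M\Omega)^l\sim M\lambda^{3l/2}$ to the Hamiltonian, whereas the Newtonian term is of order $M$. The term $l=1$ is dissipative. The tail \eqref{tail} has $l=2$ and starts at rank 3. The terms omitted in (H1) have rank at least $9/2$. Through rank 3 it is thus enough to treat $H_{\rm tail}$ to first order, with the source (i)--(ii), but with all multipoles retained.

\section{Lorentz-invariant form of the tail contribution}

Along a scattering orbit the tail changes the angle by $\delta\chi=\partial W/\partial J$, where $W=\int\md t\,H_{\rm tail}$ \cite{BD17,BDG6nl}. The radiated spectrum is \cite{Weinberg}
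\be
\md E_{\rm rad}=\frac{\md^3k}{2\pi^2}\,\mathcal A(k),\qquad
\mathcal A=T^*_{\mu\nu}(k)T^{\mu\nu}(k)-\tfrac12|T^\mu{}_\mu(k)|^2 .
\ee
Using $\Pf_T\int_0^\infty\md\tau\cos(\omega\tau)/\tau=-\gE-\ln(\omega T)$, one gets
\be
\label{W}
W=\frac1{\pi^2}\int\frac{\md^3k}{\omega}\,(-k\cdot P)\,\mathcal A(k)\,\ln\Big(2e^{\gE}r_0\,\frac{-k\cdot P}{E}\Big),
\ee
where $P^\mu=m_1u_1^\mu+m_2u_2^\mu$ is the total momentum. At fixed incoming velocities $u_a$ and impact parameter $b$, and at each order in Newton's constant, both $k\cdot P$ and $\mathcal A$ are polynomials in the masses. Only the logarithm is not.

The motion is planar, and this provides a mass-independent replacement for $P^\mu/E$. Let $e^\mu$ be the unit vector orthogonal to $u_1$, $u_2$ and $b$. In the center-of-mass frame it points along $\mathbf J$, so that $k\cdot e=\omega\cos\theta$. We define
\be
\label{Winv}
W^{\rm inv}=\frac1{\pi^2}\int\frac{\md^3k}{\omega}\,(-k\cdot P)\,\mathcal A(k)\,\ln\big(2e^{\gE}r_0\,|k\cdot e|\big).
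\ee
This quantity has two properties.

First, \emph{its contribution to the scattering angle is mass polynomial}. Indeed, $W^{\rm inv}$ is a Lorentz scalar and is symmetric in the two bodies. Its term of order $b^{1-n}$ is $m_1m_2$ times a symmetric homogeneous polynomial of degree $n-1$ in the masses, with coefficients that depend on $\gamma$ and $\ln(b/r_0)$. Such a polynomial is $M^{n-1}$ times a polynomial in $\nu$ of degree at most $(n-1)/2$. Now $J=b\,m_1m_2\sqrt{\gamma^2-1}/E$, so that $M/b=\sqrt{\gamma^2-1}/\ell$ and
\be
\frac{\delta\chi}{h}=\frac{M}{m_1m_2\sqrt{\gamma^2-1}}\,\frac{\partial W^{\rm inv}}{\partial b}.
\ee
This has the form required in (H2).

Second, \emph{it differs from $W$ by a local term}. The difference of the two logarithms, $\ln|\cos\theta|$, does not depend on the frequency. By Parseval's theorem $W^{\rm inv}$ is therefore the time integral of
\be
\label{Hinv}
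H^{\rm inv}_{\rm tail}=H_{\rm tail}+2E\int\md^2\hat k\;\frac{\md\mathcal F}{\md^2\hat k}\,\ln|\cos\theta| ,
\ee
where $\md\mathcal F/\md^2\hat k$ is the instantaneous flux per solid angle. At each PN order this flux is a polynomial in $\hat{\mathbf k}\cdot\mathbf n$ and $\hat{\mathbf k}\cdot\mathbf p$ with local scalar coefficients. Both $\mathbf n$ and $\mathbf p$ lie in the orbital plane, so a term of degree $2n$ in $\hat{\mathbf k}$ is proportional to $\sin^{2n}\theta$. Denoting the average over the sphere by brackets, we have
\be
\label{avg}
\langle\sin^{2n}\theta\rangle=\frac{4^n(n!)^2}{(2n+1)!},\qquad
\langle\sin^{2n}\theta\,\ln|\cos\theta|\rangle=-O_n\langle\sin^{2n}\theta\rangle .
\ee
These follow by expanding $\langle\sin^{2n}\theta|\cos\theta|^{2B}\rangle=n!\,\Gamma(B+\frac12)/[2\Gamma(n+B+\frac32)]$ at $B=0$. The weight $\ln|\cos\theta|$ thus only multiplies each term of the flux by a rational number, and the last term in Eq.~\eqref{Hinv} is a local Hamiltonian of the type allowed in (H1).

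Equation \eqref{Hinv} defines $H^{\rm inv}_{\rm tail}$ for bound orbits as well. It does at all orders what the flexibility factor of Refs.~\cite{BDG5,BDG6nl} does order by order. We may now write
\be
\label{split}
H=H'_{\rm loc}+H^{\rm inv}_{\rm tail}.
\ee
By (H2), the scattering angle of the \emph{local} Hamiltonian $H'_{\rm loc}$ is mass polynomial, up to terms of rank higher than 3.

\section{Normal form of the local contribution}

We next translate this property into a constraint on $H'_{\rm loc}$. It is convenient to work on a sphere in momentum space, as Fock did for the Kepler problem \cite{Fock}. Let $p=|\mathbf p|$ and $\rho=\mathbf r\cdot\mathbf p/p$, so that $(\rho,p)$ is a canonical pair and $r^2=\rho^2+j^2/p^2$. Define
\be
\frac1{z^2}=\rho^2+\frac{\nu j^2}{\sin^2(\sqrt\nu\,p)},\qquad
Y=\frac{h^2\sin^2(\sqrt\nu\,p)}{\nu},\qquad X=z^2\rho^2\,Y .
\ee
At lowest PN order $z=1/r$ and $X=p_r^2$, and all corrections are polynomial in $\nu$. We claim that a canonical transformation brings the mass-shell condition of $H'_{\rm loc}$ to the form
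\be
\label{nf}
h\cos(\sqrt\nu\,p)=1-\nu\,U(z,X),\qquad U=\sum_{n\ge1}\sum_{c\ge0}U_{nc}\,z^nX^c,\qquad U_{10}=1,
\ee
where the $U_{nc}$ are polynomials in $\nu$ and $\ln z$.

The argument is the one used for the standard EOB gauge \cite{DJS00}. Equation \eqref{nf} has the correct Newtonian limit. Suppose it reproduces $H'_{\rm loc}$ below some PN order. At that order the mismatch is a sum of monomials $p^{2a}p_r^{2b}r^{-n}$, with $n\ge1$ or $n=b=0$. A canonical transformation can add to it any time derivative along the Newtonian flow, and
\be
\frac{\md}{\md t}\Big(\frac{p^{2a-2}p_r^{2b+1}}{r^{n-1}}\Big)
=(2b+1)\frac{p^{2a}p_r^{2b}}{r^n}-(n+2b)\frac{p^{2a-2}p_r^{2b+2}}{r^n}+O(r^{-n-1}).
\ee
All terms on the right except the first carry a lower power of $p^2$. The same is true when a power of $\ln r$ is included. We can therefore remove every term with $a>0$. The remaining terms $p_r^{2c}r^{-n}$ have $n\ge1$ and are absorbed in $U_{nc}$, which proves the claim.

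In this form the scattering angle is easy to write down. Equation \eqref{nf} gives
\be
\label{YX}
Y=Y_0+2U-\nu U^2,\qquad X=Y-\ell^2z^2,\qquad \md p=\frac{\md U}{\sqrt Y},
\ee
with $Y_0=2(\gamma-1)$. Since $\chi$ is the total rotation of $\mathbf p$,
\be
\label{chi}
\frac{\chi}{2h}=-\frac{\partial I}{\partial\ell},\qquad I=\int|\rho|\,\md p=\int\frac{\sqrt X}{z\,Y}\,\md U .
\ee
The integral runs from $z=0$ to the turning point, and its divergence at $z=0$ is independent of $\ell$. It is expanded in $1/\ell$ by taking $\ell z$ as the variable and using a partie finie at the turning point \cite{DS88}. We need two facts about this expansion.

(a) Suppose that $\deg_\nu U_{nc}\le(n-1)/2$ for all $n$ and $c$. At fixed $\ell z$ and $X$, $\ell U$ is then a series in $1/\ell$ and $\nu/\ell^2$, apart from logarithms of $\ell$. So are $U$ and $\nu U^2=(\nu/\ell^2)(\ell U)^2$, and hence so is $I$. It follows that $\chi/h$ is $1/\ell$ times such a series. This is precisely mass polynomiality.

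(b) The coefficient $U_{nc}$ first appears at order $\ell^{-n}$, where it can be evaluated with $Y=Y_0$. An integration by parts gives $\delta I=U_{nc}\int\md z\,z^{n-2}X^{c-1/2}$, that is,
\be
\label{lin}
\delta\Big(\frac{\chi}{2h}\Big)=\frac{\Gamma(\frac{n+1}2)\,\Gamma(c+\frac12)}{\Gamma(c+\frac n2)}\;\frac{U_{nc}\,Y_0^{c+n/2-1}}{\ell^n}.
\ee
The numerical factor never vanishes, and different values of $c$ multiply different powers of $Y_0$. If $U_{nc}$ contains logarithms, this applies to their highest power.

We can now reverse (a) by induction on $n$. A term $\nu^dz^nX^c$ has rank $k=n+c-1-d$, and Eqs.~\eqref{YX}--\eqref{chi} respect the ordering in $\lambda$. Suppose that, for all smaller $n$, the terms of rank at most 3 obey the degree bound. All terms with smaller $n$ then have $k\ge0$, so those of rank 4 or more cannot affect the angle through rank 3. By (a), the others give a mass-polynomial angle. By (b), a term at order $n$ that violated the bound would spoil mass polynomiality. We conclude that
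\be
\label{bound}
d\le\frac{n-1}2\quad\text{for every term of $U$ with }k\le3 .
\ee

The PN order of such a term is $k+d=n+c-1\ge2d$, so $d\le k$. Hence \emph{the terms of $U$ of rank $k\le3$ are of order at most $2k$PN}. In particular, for any orbit, the 6PN dynamics and the tail \eqref{Winv} determine all terms of rank at most 3 at all PN orders.

Circular orbits have $\rho=X=0$ and $\cos^2(\sqrt\nu\,p)=1-\nu j^2z^2$. Their local energy is therefore
\be
\label{circ}
h^2=\ext_z\frac{[1-\nu\,U(z,0)]^2}{1-\nu j^2z^2},\qquad
U(z,0)=z\Big[1+\sum_{k=1}^3z^k\beta_k(\nu z)+\dots\Big],
\ee
where $\beta_k$ is a polynomial of degree at most $k$. At rank 0 the stationary point is $z=\epsilon$, and
\be
\label{lead}
h^2=1-s,\qquad \Omega=\frac{\md E}{\md J}=\frac{\epsilon^{3/2}}{h}.
\ee

\section{Tail contribution along circular orbits}

We now evaluate $H^{\rm inv}_{\rm tail}$ at rank 3 and to all PN orders. Let the midpoint move on a circle of radius $R$, with $V=\Omega R$, $\Gamma=(1-V^2)^{-1/2}$ and $v^\mu=(1,V\mathbf e_\varphi)$. The separation is radial, and the terms (i)--(ii) of Sec.~II read
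\be
T^{\mu\nu}=(\mathcal M+\mathcal D\,\partial_R)\big[\Gamma v^\mu v^\nu\delta\big]+\frac{\mathcal S}{\Gamma}\,e_r^\mu e_r^\nu\,\delta,
\qquad \delta=\delta^3(\mathbf x-R\,\mathbf e_r).
\ee
Here $\partial_R$ acts at fixed $\Omega$, $\mathcal D$ is the mass dipole, $\mathcal S=-m_1m_2/r$, and $\mathcal M=M+\mathcal S$. This is a pole-dipole particle in helical motion, of the kind studied by Mathisson \cite{Mathisson}.

The conservation laws fix its parameters. The total momentum vanishes, which gives $\mathcal D=-\mathcal MR/\Gamma^2$. The virial identity $\int T^{ii}\md^3x=0$ then gives $\mathcal S=\mathcal MV^2$. Hence $\mathcal M=M\Gamma^2$, $\mathcal D=-MR$ and $E=\int T^{00}\md^3x=M\Gamma$. Comparison with Eq.~\eqref{lead} yields
\be
\label{V}
V^2=-\frac{s}{1-s}.
\ee
With $\vartheta=R\partial_R$, the source becomes
\be
T^{00}=E(1-\vartheta)\delta,\qquad T^{0i}=-EVe_\varphi^i\,\vartheta\delta,\qquad
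T^{ij}=EV^2\big[e_r^ie_r^j-e_\varphi^ie_\varphi^j(1+\vartheta)\big]\delta .
\ee

Take two points of the source with phase difference $\psi$ and distance $\varrho$, so that $\varrho^2=R^2+R'^2-2RR'\cos\psi$. The contraction $T^{\mu\nu}T'_{\mu\nu}-\frac12TT'$ is $E^2$ times the operator
\be
\label{K}
\mathcal K=\tfrac12(1-\vartheta)(1-\vartheta')-\tfrac12V^2\big[\vartheta+\vartheta'+2(2\cos\psi-1)\vartheta\vartheta'\big]+\tfrac12V^4\cos2\psi\,(2+\vartheta)(2+\vartheta').
\ee
Let $[g]_m$ be the $m$th Fourier coefficient of a function $g(\psi)$. The power emitted at frequency $m\Omega$, per solid angle and averaged over the azimuth, is \cite{Weinberg}
\be
\frac{\md\mathcal F_m}{\md^2\hat k}=\frac{(m\Omega E)^2}{\pi}\,\big[\mathcal K\,J_0(m\Omega\varrho\sin\theta)\big]_m\Big|_{R'=R}.
\ee

We expand the Bessel function and put $w=2(1-\cos\psi)$. At $R'=R$ one has $\vartheta\varrho^{2n}=nR^{2n}w^n$ and $\vartheta\vartheta'\varrho^{2n}=R^{2n}(n^2w^n-2nw^{n-1})$. Therefore $\mathcal K\varrho^{2n}=R^{2n}\sum_{q=0}^2V^{2q}K_n^{(q)}$, with
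\begin{subequations}
\begin{align}
K_n^{(0)}&=\tfrac12(n-1)^2w^n-nw^{n-1},\\
K_n^{(1)}&=n^2w^{n+1}-n(n+3)w^n+2nw^{n-1},\\
K_n^{(2)}&=\big(1-2w+\tfrac12w^2\big)\big[\tfrac12(n+2)^2w^n-nw^{n-1}\big].
\end{align}
\end{subequations}
The first of Eqs.~\eqref{avg} now gives $\mathcal F_m=E^2\Omega^2\sum_{N\ge2}f_{N,m}V^{2N}$, where
\be
\label{f}
f_{N,m}=\sum_{q=0}^2\frac{4(-1)^{n}m^{2n+2}}{(2n+1)!}\,\big[K_n^{(q)}\big]_m\bigg|_{n=N-q},
\qquad [w^a]_m=(-1)^m\binom{2a}{a+m}.
\ee
These rational numbers vanish for $m>N$. The first ones are listed in Table~\ref{tab}.

\begin{table}
\caption{\label{tab}The coefficients $f_{N,m}$ of Eq.~\eqref{f} and their sums $F_N$.}
\renewcommand{\arraystretch}{1.6}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$N$&$m=1$&$m=2$&$m=3$&$m=4$&$m=5$&$m=6$&$F_N$\\ \hline
2&$0$&$\frac{32}{5}$&&&&&$\frac{32}5$\\
3&$\frac57$&$-\frac{512}{35}$&$\frac{243}{7}$&&&&$\frac{104}5$\\
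4&$-\frac{281}{945}$&$\frac{3328}{189}$&$-\frac{729}{7}$&$\frac{8192}{63}$&&&$\frac{216}5$\\
5&$\frac{4463}{83160}$&$-\frac{109568}{10395}$&$\frac{898857}{6160}$&$-\frac{327680}{693}$&$\frac{1953125}{4752}$&&$\frac{368}5$\\
6&$-\frac{577}{120120}$&$\frac{2944}{819}$&$-\frac{1839267}{16016}$&$\frac{15204352}{19305}$&$-\frac{9765625}{5616}$&$\frac{839808}{715}$&$112$
\end{tabular}
\end{ruledtabular}
\end{table}

Let $\phi_N^{(q)}$ be the sum over $m\ge1$ of the $q$th term of Eq.~\eqref{f}. For even $g$ we have $\sum_{m\ge1}m^{2n+2}[g]_m=\frac12(-1)^{n+1}g^{(2n+2)}(0)$. Thus $\phi_N^{(q)}$ is $-4(n+1)$ times the coefficient of $\psi^{2n+2}$ in $K_n^{(q)}$. Using $w^a=\psi^{2a}[1-\frac{a}{12}\psi^2+\frac{a(5a-1)}{1440}\psi^4+\dots]$, we find
\begin{subequations}
\label{phi}
\begin{align}
\phi_N^{(0)}&=\tfrac1{360}(N-1)N(N+1)(65N-66),\\
\phi_N^{(1)}&=-\tfrac1{180}(N-1)N(65N^2+759N-818),\\
\phi_N^{(2)}&=\tfrac1{360}(N-1)(65N^3+1519N^2-130N-576).
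\end{align}
\end{subequations}
Their sum is $F_N=\sum_mf_{N,m}=\frac45(N-1)(5N-2)$. With Eqs.~\eqref{lead} and \eqref{V}, the total flux is
\be
\label{flux}
\mathcal F=\frac{32}5\nu^2\epsilon^5\Big(1-\frac54s\Big)
=\frac{32}5\nu^2x^5\Big[1-\frac{35}{12}\nu x+\frac{65}{18}(\nu x)^2-\frac{775}{324}(\nu x)^3+\frac56(\nu x)^4+\dots\Big],
\ee
where $x=\Omega^{2/3}$. These four coefficients are the known highest powers of $\nu$ in the flux from 1PN through 4PN order \cite{flux4}, which checks the source.

At fixed $J$ the tail shifts the energy by its orbital average \cite{DJS14,DJS15},
\be
\delta E=2E\sum_m\int\md^2\hat k\,\frac{\md\mathcal F_m}{\md^2\hat k}\,\ln\big(2e^{\gE}r_0\,m\Omega|\cos\theta|\big).
\ee
By the second of Eqs.~\eqref{avg}, $\ln|\cos\theta|$ inserts a factor $-O_n$ in Eq.~\eqref{f}. Since $\delta\gamma=h\,\delta E/\nu$, we get $2\delta\gamma=\epsilon^4\mathcal T(s)$, with
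\be
\label{T}
\mathcal T(s)=\frac{4(1-s)}{s}\sum_{N\ge2}V^{2N}\Big[F_N\ln(2e^{\gE}r_0\Omega)+\sum_mf_{N,m}\ln m-\kappa_N\Big],
\qquad \kappa_N=\sum_{q}\phi_N^{(q)}O_{N-q}.
\ee

We need the coefficients of the expansion $\mathcal T=\sum_{i\ge0}c_is^{i+1}$. For any sequence $\sigma_N$, Eq.~\eqref{V} implies
\be
\frac{1-s}{s}\sum_{N\ge2}\sigma_NV^{2N}=\sum_{i\ge0}s^{i+1}\Delta_i\sigma,\qquad
\Delta_i\sigma=\sum_{l=0}^i(-1)^l\binom il\sigma_{l+2}.
\ee
For $i\ge3$, $\Delta_i$ annihilates quadratic polynomials in $N$. The three terms of Eq.~\eqref{T} then contribute as follows.

The first term equals $\frac{128}5s(1-s)(1-\frac54s)\ln(2e^{\gE}r_0\Omega)$. For $i\ge3$ only the part $-\frac12\ln(1-s)$ of $\ln\Omega$ matters, and it gives
\be
\label{Li}
L_i=\frac{16}{i-2}-\frac{144}{5(i-1)}+\frac{64}{5i}.
\ee

The second term is a finite sum, which we leave as it stands. As a check, $4\Delta_i[\sum_mf_{N,m}\ln2m]$ equals $\frac{928}{35}\ln2-\frac{972}7\ln3$ for $i=1$ and $\frac{1214624}{945}\ln2-\frac{4860}7\ln3$ for $i=2$. These are the logarithms of integers in the known nonlocal coefficients $a_{6,2}$ and $a_{7,3}$ \cite{BDG5,BDG6}.

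For the third term, Eqs.~\eqref{phi} give
\be
\kappa_N=F_NO_{N-1}+\frac{\phi_N^{(0)}}{2N+1}-\frac{\phi_N^{(2)}}{2N-1}
=F_NO_{N-1}-\frac{197}{1920(2N+1)}-\frac{45}{128(2N-1)}+\text{quadratic in }N .
\ee
We use $O_{l+1}=\int_0^1\md t\,(1-t^{2l+4})/(1-t^2)$ and $F_{l+2}=4l(l-1)+\frac{72}5l+\frac{32}5$. The binomial sums then turn into beta integrals:
\begin{align}
\Delta_i[F_NO_{N-1}]&=-\int_0^1\md t\,\Big[4i(i-1)t^8(1-t^2)^{i-3}-\tfrac{72}5i\,t^6(1-t^2)^{i-2}+\tfrac{32}5t^4(1-t^2)^{i-1}\Big]\nonumber\\
&=-\frac{2^ii!}{(2i+3)!!}\Big[\frac{105}{2(i-2)}-\frac{54}{i-1}+\frac{48}{5i}\Big].
\end{align}
In the same way, $\Delta_i[(2N-1)^{-1}]=2^ii!/(2i+3)!!$ and $\Delta_i[(2N+1)^{-1}]=3\cdot2^ii!/(2i+5)!!$.

Adding the three terms, we obtain for $i\ge3$
\begin{align}
\label{ci}
c_i={}&L_i+\frac{2^{i+2}\,i!}{(2i+3)!!}\Big[\frac{105}{2(i-2)}-\frac{54}{i-1}+\frac{48}{5i}+\frac{45}{128}+\frac{197}{640(2i+5)}\Big]\nonumber\\
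&+4\sum_{l=0}^i(-1)^l\binom il\sum_{m=2}^{l+2}f_{l+2,m}\ln m .
\end{align}
These numbers do not depend on $r_0$, $\epsilon$ or $\gE$. Appendix A recovers them from a second Lorentz-invariant regularization.

\section{Completion of the determination of the $\nu^{n-3}$ terms}

It remains to add the local contribution and to pass to the EOB potential. Both steps require the stationary value of a function $f_0+\epsilon f_1+\epsilon^2f_2+\epsilon^3f_3$ of one variable $y$, where $f_0=-1+\frac12B(y-1)^2+\frac16C(y-1)^3+\dots$. This value is
\be
\label{stat}
-1+\epsilon f_1+\epsilon^2\Big(f_2-\frac{f_1'^2}{2B}\Big)
+\epsilon^3\Big(f_3-\frac{f_1'f_2'}{B}+\frac{f_1'^2f_1''}{2B^2}-\frac{Cf_1'^3}{6B^3}\Big)+\dots,
\ee
with all functions evaluated at $y=1$.

In Eq.~\eqref{circ} put $z=\epsilon y$, $g_k=y^{k+1}\beta_k(sy)$ and $\hat U=y+\sum_k\epsilon^kg_k$. Then $2(\gamma-1)/\epsilon$ is the stationary value of $(y^2-2\hat U+s\hat U^2)/(1-sy^2)$, for which $B=2/(1-s)$ and $C=12s/(1-s)^2$. The poles at $s=1$ cancel in Eq.~\eqref{stat}. Including the tail, we find
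\be
\label{Q}
2(\gamma-1)=-\epsilon+\epsilon^2Q_1(s)+\epsilon^3Q_2(s)+\epsilon^4Q_3(s)+\dots,
\ee
where, with $\Pi=(1-s)g_1'+sg_1$,
\begin{subequations}
\begin{align}
Q_1&=-2g_1,\\
Q_2&=-2g_2-g_1'^2+s(g_1'-g_1)^2,\\
Q_3&=-2g_3-2\Pi g_2'-2s(g_1'-g_1)g_2-\Pi^2g_1''+\mathcal T(s).
\end{align}
\end{subequations}
Equivalently, $\gamma^2=1-\epsilon+\sum_k\epsilon^{k+1}P_k(s)$, with
\be
\label{PQ}
P_1=Q_1+\tfrac14,\qquad P_2=Q_2-\tfrac12Q_1,\qquad P_3=Q_3-\tfrac12Q_2+\tfrac14Q_1^2 .
\ee

The EOB potential is defined by $\gamma^2=\ext_uA(u)(1+j^2u^2)$. Since $\gamma^2$ has no term of rank $k\le0$ other than $1-\epsilon$, we can write
\be
A=1-2u+\sum_{k\ge1}u^{k+1}\alpha_k(\nu u),\qquad \alpha_k(s)=\sum_{d\ge1}a_{k+d+1,d}\,s^d .
\ee
We put $u=\epsilon y$ and apply Eq.~\eqref{stat} with $B=2$ and $C=0$. At rank 1 this gives $P_1=\alpha_1-2$. Now $P_1$ is linear in $s$, so the 2PN value $a_{3,1}=2$ \cite{BuD} implies $\alpha_1=2s$ and $\beta_1=\frac98-s$. At the next two ranks,
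\begin{subequations}
\label{PA}
\begin{align}
P_2&=\alpha_2+2s-9(1-s)^2,\\
P_3&=\alpha_3+\alpha_2+3(1-s)\Big(10s+3\alpha_2+s\frac{\md\alpha_2}{\md s}\Big)-54(1-s)^3 .
\end{align}
\end{subequations}

At $y=1$ we have $g_1=\frac98-s$, $g_1'=\frac94-3s$, $g_1''=\frac94-6s$ and $\Pi=\frac94-\frac{33}8s+2s^2$. Since $\beta_2$ is quadratic, equating the two expressions for $P_2$ gives
\be
\label{alpha2}
\alpha_2=a_{4,1}s+a_{5,2}s^2+4s^3,\qquad
\beta_2=\frac{81}{32}-\Big(\frac{399}{128}+\frac{a_{4,1}}2\Big)s-\Big(\frac94+\frac{a_{5,2}}2\Big)s^2 .
\ee
The two inputs are the 3PN and 4PN coefficients \cite{DJS00,BD13,DJS15}
\be
a_{4,1}=\frac{94}3-\frac{41}{32}\pi^2,\qquad a_{5,2}=-\frac{221}6+\frac{41}{32}\pi^2 .
\ee
The values $a_{6,3}=4$ and $a_{7,4}=0$ in Eq.~\eqref{alpha2} are outputs. They agree with the 5PN and 6PN results \cite{BDG5,BDG6}.

At rank 3 the unknown function $g_3$ is a polynomial of degree at most three in $s$. It therefore drops out of all higher powers. Let $\simeq$ denote equality up to a cubic polynomial in $s$, and let $b_2=-\frac94-\frac12a_{5,2}$ be the last coefficient of $\beta_2$. Then
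\be
-2\Pi g_2'\simeq-20b_2s^4,\qquad -2s(g_1'-g_1)g_2\simeq4b_2s^4,\qquad -\Pi^2g_1''\simeq24s^5-108s^4 .
\ee
Equations \eqref{PQ} and \eqref{PA} now give, respectively,
\be
P_3\simeq\mathcal T+(8a_{5,2}-72)s^4+24s^5,\qquad P_3\simeq\alpha_3-72s^4 .
\ee
Hence $\alpha_3\simeq\mathcal T+8a_{5,2}s^4+24s^5$. This is our main result. For every $n\ge7$,
\be
\label{main}
a_{n+1,n-3}=c_{n-4}+\Big(\frac{41}4\pi^2-\frac{884}3\Big)\delta_{n7}+24\,\delta_{n8},
\qquad a_{n+1,d}=0\quad(d>n-3),
\ee
with $c_i$ given by Eq.~\eqref{ci}.

The rational parts of $c_3$ and $c_4$ are $\frac{2720}{231}$ and $\frac{145456}{45045}$. With Table~\ref{tab} we obtain at 7PN order the value \eqref{a84}, $a_{8,4}\approx-199.296$. At 8PN order,
\be
a_{9,5}=\frac{1226536}{45045}+\frac{345495424}{10395}\ln2-\frac{3290949}{2860}\ln3-\frac{208984375}{15444}\ln5\approx22.482 .
\ee

The three remaining coefficients of $\alpha_3$ are $a_{5,1}$, $a_{6,2}$ and $a_{7,3}$, which are known \cite{BD13,PR,Liu}. Together with $h^2=1+2\nu(\gamma-1)$, Eqs.~\eqref{PQ}, \eqref{PA} and \eqref{main} therefore give the four highest powers of $\nu$ in the binding energy $E(j)$ at every integer PN order.

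\section{Discussion}

The logarithm in the 4PN action of Ref.~\cite{DJS14} singles out the center-of-mass frame. We have seen that this feature can be removed by an explicit local term, Eq.~\eqref{Hinv}, at all orders in the velocity. Mass polynomiality then constrains the local Hamiltonian alone. As a result, the 4PN dynamics and the radiation of a pole-dipole particle fix the highest power of $\nu$ in $A(u)$ at every order from 7PN on. In a diagrammatic calculation of $a_{8,4}$, near-zone integrals with up to seven loops and all second-order far-zone interactions would enter. Here their local contributions are constrained without being computed.

The result has three limitations. First, it refers to the conservative dynamics defined by (H1) and (H2). All conventions of this kind give the same Eq.~\eqref{main}, even though they can differ in $a_{6,2}$ and $a_{7,3}$. If one keeps the nonlocal principal-value memory term of the strict Feynman prescription \cite{PR}, its contribution has to be added, and we have not computed it. Second, the 7PN potential is still incomplete, because the coefficients $a_{8,2}$ and $a_{8,3}$ have ranks 5 and 4 and are not fixed by our argument. Third, we have not addressed the half-integer orders.

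Sections III and IV hold for arbitrary nonspinning orbits. The rank-3 terms of the other EOB potentials are therefore determined by the 6PN data, and their evaluation requires only the spectrum of the same source on eccentric orbits. The subtraction \eqref{Winv} should also be useful in post-Minkowskian calculations \cite{DKLP4,BD24,DKLP5}. With it, the nonlocal part of the angle has at each order the same finite mass dependence as the total angle.

\appendix

\section{Position-space form and resummation of the tail}

The tail can also be written with a kernel that depends only on the spacetime interval. Up to normalization, $P\cdot\partial\,[(x-x')^2]^{-1}$ is $(t-t')/[(t-t')^2-\varrho^2]^2$. This leads us to define
\be
\label{J}
\mathcal J=\Pf\int_0^\infty\md\psi\;\mathcal K\,\frac{\psi}{(\psi^2-\Omega^2\varrho^2)^2}\bigg|_{R'=R},
\ee
where $\Pf$ discards the powers and the logarithm of a lower cutoff on $\psi$. The proper time along the orbit is $\psi/(\Omega\Gamma)=\psi\,\epsilon^{-3/2}$. The cutoff is thus a proper-time cutoff that does not depend on $s$. Equations \eqref{Winv} and \eqref{J} are two Lorentz-invariant regularizations of the same tail, so by Sec.~IV they should differ only by a cubic polynomial:
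\be
\label{resum}
\mathcal T(s)\simeq\frac{16(1-s)}{s}\,\mathcal J .
\ee

We verify this directly. Let $S_n=1+\frac12+\dots+\frac1n$. We expand Eq.~\eqref{J} in $\varrho^2$ and use
\be
\Pf\int_0^\infty\md\psi\,\frac{\cos m\psi}{\psi^{2n+3}}=\frac{(-1)^nm^{2n+2}}{(2n+2)!}\,\big(\ln m+\gE-S_{2n+2}\big).
\ee
This gives
\be
4\mathcal J=\sum_{N\ge2}V^{2N}\Big[F_N\gE+\sum_mf_{N,m}\ln m-\kappa'_N\Big],\qquad
\kappa'_N=\sum_q\phi_N^{(q)}S_{2N-2q+2}.
\ee
Since $S_{2n+2}-O_n=\frac12S_{n+1}$, Eqs.~\eqref{phi} imply
\be
\kappa'_N-\kappa_N=\frac12F_NS_N-\frac4{5N}+\text{quadratic in }N .
\ee
We write $S_N=\int_0^1\md t\,(1-t^N)/(1-t)$ and proceed as in Sec.~V. For $i\ge3$,
\be
-4\Delta_i(\kappa'-\kappa)=\frac1{(i+1)(i+2)}\Big[\frac{192}{i-2}-\frac{864}{5(i-1)}+\frac{128}{5i}+\frac{16}5\Big]=L_i .
\ee
This is exactly the contribution \eqref{Li} of $\ln\Omega$ to Eq.~\eqref{T}, which proves Eq.~\eqref{resum}. The agreement tests the rational part of Eq.~\eqref{ci} at every order.

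Finally, at $R'=R$ the denominator in Eq.~\eqref{J} is a power of $\psi^2(1-V^2w/\psi^2)$, and $0\le w/\psi^2\le1$. The integral is therefore analytic in $V^2$ away from the half-line $[1,\infty)$. By Eq.~\eqref{V}, the series $\alpha_3(\nu u)$ converges for $|\nu u|<1$, and Eq.~\eqref{resum} sums its tail part.

\end{document}
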